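# A short proof of Ronge's formula for the Hadamard coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ronge expressed the diagonal Hadamard coefficients of a normally hyperbolic operator $P$ through the causal propagators of $P-z$ along a timelike geodesic. We derive his formula from the classical Hadamard expansion in about a page. A downward induction replaces the microlocal estimates of the known proof, and Lagrange interpolation replaces its matrix inversion. We also recover his trace formula, and extend both formulas to non-geodesic curves.

## 1. The theorem and previous work

Let $(M,g)$ be globally hyperbolic, of dimension $d\ge2$ and signature $(-,+,\dots,+)$. Let $P$ be a normally hyperbolic operator on a complex vector bundle $E$. Write $\square=-\operatorname{div}\operatorname{grad}$, and let $\nabla$ be the connection for which
$$P(hV)=hPV-2\nabla_{\operatorname{grad}h}V+(\square h)V .$$

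Fix $x\in M$. On a convex neighbourhood of $x$ take normal coordinates $y$ centred at $x$, with $\partial_0$ future directed, and put $\gamma=y_0^2-y_1^2-\dots-y_{d-1}^2$. The *Hadamard coefficients* $V^k=V^k_x$ are the unique smooth sections of $E\otimes E_x^*$ satisfying
$$(\rho-2k)V^k=2k\,PV^{k-1}\quad(k\ge0),\qquad V^0(x)=\mathrm{id},\tag{1}$$
where $\rho=\nabla_{\operatorname{grad}\gamma}-\frac12\square\gamma+d$. They depend smoothly on $x$ [BGP, §2.3].

Let $G_z^\pm$ be the Green's operators of $P-z$, for $z\in\mathbb C$. They are continuous from $C_c^\infty$ to $C^\infty$ and extend continuously to compactly supported distributions $u$. They invert $P-z$ on both sides, and $\operatorname{supp}G^\pm_zu\subset J_\pm(\operatorname{supp}u)$ ([BGP, §3.4], [B]). Put $G_z=G_z^+-G_z^-$.

Let $w$ be a smooth future-directed timelike curve with $w(0)=x$. Let $A\colon E\otimes E_x^*\to\mathbb C$ be smooth and fibrewise linear, and let $f\in C_c^\infty(\mathbb R)$ be odd. With square brackets denoting evaluation of distributions, set
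$$L(s,z)=w^*(A\,G_z\delta_x)\,[f(\cdot/s)],\qquad 
\mathcal M'f(\alpha)=\frac1{\Gamma(\frac{\alpha+1}2)}\int_0^\infty f(t)\,t^{\alpha-1}dt .$$
The second function is continued analytically in $\alpha$. We assume that its values are non-zero wherever we divide by them. Double brackets denote the coefficient of a monomial in an expansion.

**Theorem 1** (Ronge [R1, Theorem 5.2.12]). *Let $w$ be a unit speed geodesic. Then $L(s,z)$ is defined for small $s>0$. As $s\to0$ it has an asymptotic expansion in the powers $s^{2i+3-d}$, $i\ge0$, whose coefficients are polynomials in $z$. Put*
$$B_{K,j}=\frac{\pi^{\frac d2-1}\,4^{K+j}\,j!\,K!}{\mathcal M'f(2K+2j+3-d)}\;L[[s^{2K+2j+3-d}z^j]].$$
*Then, for all integers $K,o\ge0$,*
$$AV^K(x)=\sum_{m=0}^K\binom{\frac d2-1-o-K}{m}\binom{2K+o+1-\frac d2}{K-m}B_{K,m+o}.\tag{2}$$

### Previous proofs

The proof in [R1] starts from the Hadamard expansion and has two substantial parts.

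The first restricts the Riesz distributions to $w$. For this, [R1, §4.1] proves that $\alpha\mapsto R_+(\alpha)-R_-(\alpha)$ is holomorphic in a space of distributions with prescribed wavefront set. The argument constructs a Lorentz reflection and an invariant cut-off for each spacelike direction, and then estimates the wavefront seminorms.

The second part [R1, §5.2] isolates $V^K(x)$. It factors and inverts a matrix of binomial coefficients, and simplifies the result with further binomial identities.

The simplest account I know is Ronge's 2026 paper [R2]. It rests on the same holomorphy theorem, whose proof it sketches in §2.2, referring to [R1] for details. That paper also gives different formulas, not restricted to geodesics, which use Green's operators on $M\times\mathbb R$.

### What is new

1. **The holomorphy theorem is not needed.** Only the orders $\alpha=2,4,6,\dots$ occur. At these orders $R_+-R_-$ is annihilated by a power of the flat wave operator, so its restriction exists automatically. The restriction is computed by downward induction, using only that an odd multiple of $\delta$ is zero.
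2. **No matrix is inverted.** The numbers $B_{K,j}$ are values of one polynomial of degree at most $K$, whose value at $0$ is $AV^K(x)$. Formula (2) is Lagrange's interpolation formula.
3. **The geodesic hypothesis can be removed.** With $2K+1$ terms instead of $K+1$, a formula of the same form holds along every unit speed timelike curve (Theorem 3). The trace formula then applies to the flow of any future-directed unit timelike vector field (Theorem 4). The need for geodesic time translations is named as a main drawback in the introduction of [R1].

The plan of testing against $f(\cdot/s)$, varying $z$ and comparing coefficients is Ronge's. No result of [R1] or [R2] is used. Section 2 lists the textbook input and Section 3 is the whole proof of Theorem 1. Sections 4 and 5 contain the extensions.

## 2. Textbook facts

**Riesz distributions** [BGP, §1.2]. For $\operatorname{Re}\alpha>d$, let $R_\pm(\alpha)$ be the continuous function on $\mathbb R^d$ equal to
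$$\frac{2^{1-\alpha}\pi^{1-d/2}}{\Gamma(\frac\alpha2)\,\Gamma(\frac{\alpha-d}2+1)}\;\gamma^{(\alpha-d)/2}\tag{3}$$
on the cone $\{\gamma>0,\ \pm y_0>0\}$, and to zero elsewhere. It extends to an entire family of distributions. With $\square_0$ the flat wave operator,
$$R_\pm(0)=\delta,\qquad \square_0R_\pm(\alpha+2)=R_\pm(\alpha),\qquad y_0R_\pm(\alpha)=\alpha\,\partial_0R_\pm(\alpha+2).\tag{4}$$
For $k\ge0$ put
$$R_k=R_+(2k+2)-R_-(2k+2).$$
This distribution is odd under $y\mapsto-y$. We regard it as a generalized function near $x$ through the normal coordinates.

**Hadamard's expansion** [BGP, §2.5]. For every $n$ and all sufficiently large $N$, near $x$,
$$G_0\delta_x=\sum_{k=0}^NV^kR_k+e_N,\qquad e_N\text{ continuous},\quad e_N(y)=O(|y|^n).\tag{5}$$
This is also the starting point of [R1] and [R2]. The appendix recalls its short proof.

**Pull-backs** [H, Theorems 8.2.3, 8.2.4 and 8.3.1; §18.1 for systems]. The pull-back $w^*u$ is defined if no covector in $\operatorname{WF}(u)$ annihilates $w'$. It is the limit of the restrictions of mollifications of $u$. Hence it is ordinary restriction when $u$ is continuous, and it obeys the usual rules for smooth factors, derivatives and changes of variables.

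If $Qu=0$ for a differential operator $Q$, then $\operatorname{WF}(u)$ lies in the characteristic set of $Q$. A non-zero null covector never annihilates a timelike vector. Therefore:

> $(*)$ A distribution annihilated by a power of a normally hyperbolic operator can be pulled back to every timelike curve.

**Odd powers on the line** [GS, Chapter I, §3]. For $\operatorname{Re}\lambda>0$ put
$$T_\lambda(t)=\frac{\operatorname{sgn}(t)\,|t|^{2\lambda}}{2\,\Gamma(\lambda+1)} .$$
Directly from the definition,
$$T_{\lambda+1}'=2t\,T_\lambda,\qquad t^2T_\lambda=(\lambda+1)T_{\lambda+1},\qquad T_\lambda[\phi(\cdot/s)]=s^{2\lambda+1}T_\lambda[\phi].\tag{6}$$
The first identity gives $T_\lambda[\phi]=-\frac12T_{\lambda+1}[(\phi_{\rm odd}/t)']$. This continues $T_\lambda$ to an entire family of odd distributions, for which (6) remains true. Since $f$ is odd,
$$T_\lambda[f]=\mathcal M'f(2\lambda+1).$$

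## 3. Proof of Theorem 1

Since $(P-z)G_z\delta_x=0$, the function $L$ is defined for small $s$ by $(*)$. Choose the normal coordinates so that $w$ is the time axis $\iota(t)=(t,0,\dots,0)$.

### Step 1. Restricting the Riesz distributions

**Lemma 2.** *For every $k\ge0$, the pull-back $\iota^*R_k$ exists and*
$$\iota^*R_k=c_k\,T_{k+1-d/2},\qquad c_k=\frac{\pi^{1-d/2}}{4^k\,k!}.$$

*Proof.* By (4), $\square_0^{k+1}R_k=\delta-\delta=0$. So $r_k=\iota^*R_k$ exists by $(*)$, and it is odd because $R_k$ is.

For $k\ge d/2$ the function $R_k$ is continuous, and the claim is (3). Suppose the claim holds for $k+1$. By (4) and (6),
$$t\,r_k=(2k+2)\,r_{k+1}'=(4k+4)\,c_{k+1}\,t\,T_{k+1-d/2}=t\,c_kT_{k+1-d/2}.$$
Thus $r_k-c_kT_{k+1-d/2}$ is annihilated by $t$, so it is a multiple of $\delta$. It is odd and $\delta$ is even, so it is zero. ∎

### Step 2. Expanding $L$

We first recall the classical dependence of the Hadamard coefficients on a mass term (compare [DF] and [R1, §3.2]). For the formal series $U=\sum_k\theta^kV^k/k!$, the transport equations (1) say
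$$\rho U=2\theta(\partial_\theta+P)U .$$
The operator $P-z$ has the same $\rho$, and $(\partial_\theta+P-z)e^{z\theta}=e^{z\theta}(\partial_\theta+P)$. By uniqueness, the series belonging to $P-z$ is $e^{z\theta}U$. So the $k$-th Hadamard coefficient of $P-z$ is
$$k!\sum_{l+j=k}\frac{z^j}{j!}\,\frac{V^l}{l!}.$$

Put $a_l(t)=AV^l(w(t))/l!$. Apply (5) to $P-z$, pull back by Lemma 2, and test against $f(\cdot/s)$. The remainder contributes $O(s^{n+1})$, with $n$ as large as we please. By the scaling rule in (6),
$$L(s,z)\sim\pi^{1-d/2}\sum_{l,j\ge0}\frac{z^j\,s^{2\lambda+1}}{4^{l+j}\,j!}\;T_\lambda\big[a_l(st)f(t)\big],\qquad\lambda=l+j+1-\tfrac d2 .\tag{7}$$

The last factor is a smooth function of $s$ near $0$. It is even because $T_\lambda$ and $f$ are odd. Let $a_{l,n}$ be the Taylor coefficient of $t^{2n}$ in $a_l$. By (6), the Taylor coefficient of $s^{2n}$ in this factor is
$$a_{l,n}\,T_\lambda[t^{2n}f]=a_{l,n}\,(\lambda+1)\cdots(\lambda+n)\,T_{\lambda+n}[f].\tag{8}$$
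Only finitely many triples $(l,j,n)$ contribute to each power of $s$. This proves the existence of the asserted expansion.

### Step 3. Interpolating

Fix $K$, and put $\nu=K+j+1-\frac d2$. The monomial $s^{2\nu+1}z^j$ arises in (7) and (8) exactly when $l+n=K$, and then $\lambda+n=\nu$. Since $T_\nu[f]=\mathcal M'f(2\nu+1)$, we obtain
$$B_{K,j}=p\big(K+j+1-\tfrac d2\big),\qquad 
p(\nu):=K!\sum_{n=0}^K4^n\,a_{K-n,n}\;\nu(\nu-1)\cdots(\nu-n+1).\tag{9}$$
The polynomial $p$ does not depend on $j$ and has degree at most $K$. Every term with $n\ge1$ vanishes at $\nu=0$, so
$$p(0)=K!\,a_{K,0}=AV^K(x).$$

For any polynomial $p$ of degree at most $r$, Lagrange's formula with nodes $b,b+1,\dots,b+r$ gives
$$p(0)=\sum_{m=0}^rp(b+m)\prod_{\substack{0\le i\le r\\ i\ne m}}\frac{b+i}{i-m}
=\sum_{m=0}^r\binom{-b}{m}\binom{b+r}{r-m}\,p(b+m).\tag{10}$$
The two binomial coefficients are the products over $i<m$ and over $i>m$. Taking $r=K$ and $b=K+o+1-\frac d2$ gives (2). ∎

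## 4. Arbitrary timelike curves

**Theorem 3.** *Let $w$ be any smooth future-directed timelike curve with $w(0)=x$. Then $L$ has an expansion of the form described in Theorem 1. Define $B_{K,j}$ as there.*

*(a) If $w$ has unit speed, then for all $K,o\ge0$, with $r=2K$ and $b=K+o+1-\frac d2$,*
$$AV^K(x)=\sum_{m=0}^{r}\binom{-b}{m}\binom{b+r}{r-m}B_{K,m+o}.$$
*If only $w'(0)$ is assumed to be a unit vector, the same holds with $r=3K$.*

*(b) If $d$ is even and $K<d/2$, then $AV^K(x)=B_{K,\,d/2-1-K}$, with no condition on the speed.*

Part (b) is due to Ronge [R1, Theorem 5.1.3]. Part (a) is, to my knowledge, new.

*Proof.* In normal coordinates write $w(t)=t\,v(t)$. On an interval $I$ about $0$, the smooth curve $v$ lies in the open forward cone. Put $q(t)=\gamma(v(t))>0$. Let $\Lambda(t)$ be the Lorentz boost taking $(1,0,\dots,0)$ to $v(t)/\sqrt{q(t)}$, and define
$$\Psi(y)=\sqrt{q(y_0)}\;\Lambda(y_0)\,y .$$
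Its differential at $0$ is $\sqrt{q(0)}\,\Lambda(0)$, so it is a diffeomorphism near $0$. It satisfies $\Psi\circ\iota=w$ and $\gamma\circ\Psi=q(y_0)\gamma$, and it preserves each of the two cones. Hence, near $0$,
$$\Psi^*R_\pm(\alpha)=q(y_0)^{(\alpha-d)/2}R_\pm(\alpha).$$
This follows from (3) for $\operatorname{Re}\alpha>d$, and by analytic continuation for all $\alpha$. Lemma 2 now gives
$$w^*R_k=c_k\,q^\lambda\,T_\lambda,\qquad\lambda=k+1-\tfrac d2,$$
near $t=0$. The identity also holds on the rest of $I$, because inside the open cones $R_\pm(\alpha)$ is given by (3) for every $\alpha$.

So (7) holds with $q^\lambda a_l$ in place of $a_l$. Consequently (9) holds with $a_{K-n,n}$ replaced by the Taylor coefficient of $t^{2n}$ in $q^{\nu-n}a_{K-n}$. The resulting function $p$ still satisfies $p(0)=AV^K(x)$. Taking $j=d/2-1-K$ in (9) proves (b).

For (a), we have $q(0)=1$, so near $t=0$
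$$q^{\nu-n}=\sum_{i\ge0}\binom{\nu-n}{i}(q-1)^i .$$
Only the terms with $i\le2n$ affect the coefficient of $t^{2n}$. Thus $p$ is a polynomial of degree at most $3K$.

If $w$ has unit speed, then also $q'(0)=-g(w'(0),w''(0))=0$, since the Christoffel symbols vanish at $x$. Then only the terms with $i\le n$ matter, and $\deg p\le2K$. In both cases (10) finishes the proof. ∎

**Example.** Formula (2) itself can fail for an accelerated curve. Take $P=\square$ on Minkowski space, $A=\mathrm{id}$, $K=1$ and $w(t)=(\sinh t,\cosh t-1,0,\dots,0)$. Then $V^0=1$, $V^1=0$ and $q=1+t^2/12+\cdots$, so $p(\nu)=\nu(\nu-1)/3$. The left side of (2) is $0$, while the right side is $-b(b+1)/3$.

## 5. The trace formula

Let $(w_y)_{y\in M}$ be future-directed timelike curves with $w_y(0)=y$, such that $\Phi(y,t)=w_y(t)$ is smooth near $M\times\{0\}$. Let $\Pi(y,t)\colon E_{w_y(t)}\to E_y$ be parallel transport, and put $(\tau(t)\psi)(y)=\Pi(y,t)\psi(w_y(t))$. For $\chi_1,\chi_2\in C_c^\infty(M)$ define
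$$S_{s,z}=\int_{\mathbb R}f(t/s)\,\chi_1\,\tau(t)\,G_z\,\chi_2\,dt .$$

**Theorem 4.** *For small $s>0$, the operator $S_{s,z}$ is trace class on $L^2(E)$, for any Hermitian metric on $E$. If every $w_y$ satisfies the hypothesis of Theorem 1, 3(a) or 3(b), then the corresponding statement holds with*
$$\operatorname{tr}S_{s,z}\ \text{ in place of }L(s,z),\qquad \int_M\chi_1\chi_2\operatorname{tr}V^K_x(x)\,dx\ \text{ in place of }AV^K(x).$$

For geodesics this is the global formula of [R1, Theorem 6.1.16].

*Proof.* The map $\Phi$ is a submersion near $\operatorname{supp}\chi_1\times\{0\}$. So, for small $s$, the operator $S=S_{s,z}$ extends continuously to distributions $u$ by
$$Su=\int h\,dt,\qquad h=\chi_1(y)\,f(t/s)\,\Pi\,\Phi^*(G_z\chi_2u).$$
Here $h$ has compact support in $M\times\mathbb R$.

The distribution $G_z\chi_2u$ is annihilated by $P-z$, so its wavefront set consists of null covectors $\xi$. Every covector in $\operatorname{WF}(h)$ is the pull-back of such a $\xi$, and has $dt$-component $\xi(w_y'(t))\neq0$. After localizing in $y$, the Fourier transform $\widehat{Su}(\eta)=\hat h(\eta,0)$ therefore decreases rapidly. So $Su$ is smooth. Mollifying $h$ and passing to the limit gives
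$$(Su)(y)=\chi_1(y)\,\big(\Pi(y,\cdot)\,w_y^*G_z\chi_2u\big)[f(\cdot/s)].\tag{11}$$

By the closed graph theorem, $S\colon H^{-n}_{\rm loc}\to C^\infty$ is continuous for every $n$. In a local trivialization, $x\mapsto\delta_x$ is a $C^i$ map into $H^{-n}_{\rm loc}$ when $n>i+d/2$. Hence the kernel $(S\delta_x)(y)$ is smooth in both variables. It is also compactly supported.

An operator with such a kernel is trace class, and its trace is the integral over the diagonal. (See [BGV, §2.6], after embedding a neighbourhood of the support in a closed manifold.) By (11),
$$\operatorname{tr}S_{s,z}=\int_M\chi_1(x)\chi_2(x)\,L_x(s,z)\,dx,$$
where $L_x$ is $L$ for the curve $w_x$, with $A=\operatorname{tr}\circ\,\Pi(x,t)$ at $w_x(t)$. Only the values of $A$ along the curve enter $L$.

For fixed $z$, the expansion of $L_x$ is locally uniform in $x$. Indeed, its errors come from two sources. One is $e_N$ in (5), whose bound is locally uniform by the appendix. The other is the Taylor remainder of $T_\lambda[(q^\lambda a_l)(st)f(t)]$, which is a smooth function of $(x,s)$. We may therefore integrate the expansion term by term. The formulas of Theorems 1 and 3 are linear in its coefficients, so they pass to the integral. ∎

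## Appendix. The classical expansion (5)

We recall Hadamard's argument, keeping track of uniformity in $x$. Let $\Omega$ be a convex open set containing $x$, and write $G^\pm=G_0^\pm$.

For large $\operatorname{Re}\alpha$, write $R_\pm(\alpha+2)=h(\gamma)$ inside the cone. By (3), $h'(\gamma)=R_\pm(\alpha)/(2\alpha)$ and $2\gamma h''=(\alpha-d)h'$. The Gauss lemma, $g(\operatorname{grad}\gamma,\operatorname{grad}\gamma)=-4\gamma$, gives
$$\square h(\gamma)=(\square\gamma+2\alpha-2d)\,h'(\gamma).$$
The product rule for $P$ then yields
$$P\big(VR_\pm(\alpha+2)\big)=(PV)R_\pm(\alpha+2)-\alpha^{-1}\big((\rho-\alpha)V\big)R_\pm(\alpha).$$
By continuation this holds for all $\alpha\ne0$. Apply it to $V^k$ with $\alpha=2k$. For $k=0$, use $\rho V^0=0$ and let $\alpha\to0$. By (1) the sum telescopes:
$$PH^\pm=\delta_x+F^\pm,\qquad H^\pm=\sum_{k=0}^NV^kR_\pm(2k+2),\quad F^\pm=(PV^N)R_\pm(2N+2).$$

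By global hyperbolicity, each point of $\Omega$ has an open neighbourhood $O\Subset\Omega$ that contains every causal curve with endpoints in $O$. Take $\chi\in C_c^\infty(\Omega)$ equal to $1$ on $O$, and let $x$ range over $O$. Applying $G^\pm$ to $P(\chi H^\pm)$ gives
$$\chi H^\pm=G^\pm\delta_x+G^\pm(\chi F^\pm)+G^\pm\big([P,\chi]H^\pm\big).$$
The distribution $[P,\chi]H^\pm$ is supported in $J_\pm(x)\setminus O$. A causal curve from $x$ cannot leave $O$ and return, so the last term vanishes on $O$. Thus, on $O$,
$$e_N=G^-(\chi F^-)-G^+(\chi F^+).$$

By continuity of $G^\pm$, for each $n$ there is an $n'$ such that
$$\|G^\pm\phi\|_{C^n(\overline O)}\le C\|\phi\|_{C^{n'}}$$
for smooth $\phi$ supported in a fixed compact neighbourhood of $\operatorname{supp}\chi$. By mollification this extends to $C^{n'}$ sections supported in $\operatorname{supp}\chi$. If $N+1-d/2>n'$, then $F^\pm$ is $C^{n'}$ jointly in both points, by (3). So $e_N$ is $C^n$ on $O$, with bounds uniform in $x\in O$.

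Finally, $e_N$ is supported in $J_+(x)\cup J_-(x)$, so it vanishes on the open set $O\cap\{\gamma<0\}$. Since $d\ge2$, this set has $x$ in its closure. All derivatives of $e_N$ of order at most $n$ therefore vanish at $x$. Taylor's theorem gives $e_N(y)=O(|y|^n)$, locally uniformly in $x$. ∎
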